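\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\dd}{{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\DeclareMathOperator{\smin}{smin}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Complete Cauchy hypersurfaces and proper isometric embeddings in Minkowski spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that a spacetime is isometric to a closed submanifold of some Minkowski spacetime if and only if it contains a complete spacelike Cauchy hypersurface. This covers every globally hyperbolic development of complete initial data. For $C^1$ embeddings we obtain a criterion in each ambient dimension: an $n$-dimensional spacetime embeds properly and isometrically in $\LL^{N+1}$, $N\ge n$, if and only if one of its spacelike Cauchy hypersurfaces does so in Euclidean $N$-space. It follows that $\LL^{2n-1}$ always suffices, a bound which is sharp for infinitely many $n$. Finally, we determine the ambient dimensions for which a proper $C^1$ conformal embedding exists.
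\end{abstract}

\section{Introduction}

This paper is about the spacetimes that can be realized as closed Lorentzian submanifolds of a Minkowski spacetime. We show that they can be recognized from a single Cauchy hypersurface.

Let us fix the language. A {\em spacetime} $(M,g)$ is a connected smooth manifold of dimension $n\ge2$ with a time-oriented metric of signature $(-,+,\dots,+)$. Unless more is stated, $g$ is only continuous. Causal curves are locally Lipschitz. Euclidean space is $(E^N,\delta)$, and Minkowski spacetime is $(\LL^{N+1},\eta)$, with time coordinate $X^0$. An embedding is proper exactly when its image is closed. We write $\omega^2=\omega\otimes\omega$. For symmetric bilinear forms, $q<q'$ means that $q'-q$ is positive definite.

A covector $\omega$ is {\em strictly steep} if $\omega(v)>\sqrt{-g(v,v)}$ for all future causal vectors $v$, and {\em steep} if equality is allowed. The strictly steep covectors at a point form a convex set. As the future cone is connected, they are the covectors that satisfy $g+\omega^2>0$ and are positive on some future causal vector. The same words apply to a $C^1$ function $t$ through $\dd t$. Such a function is {\em temporal} if $\dd t(v)>0$ for all future causal $v$. It is {\em $h$-steep}, for a Riemannian metric $h$, if $\dd t(v)\ge\sqrt{h(v,v)}$ for these $v$. It is {\em Cauchy} if it maps each inextendible causal curve onto $\R$, which is automatic when it is $h$-steep with $h$ complete.

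A {\em spacelike Cauchy hypersurface} is an embedded $C^1$ hypersurface $S$, with positive definite induced metric $\gamma$, that each inextendible causal curve meets for exactly one value of its parameter. It is {\em complete} if $(S,\gamma)$ is complete.

When higher regularity matters we take $g\in C^k$ with $k\in\{0\}\cup\{3,4,\dots,\infty\}$, and we put $s=\max(k,1)$. We denote by $N(n,k)$ the optimal Euclidean dimension in the theorems of Nash and Kuiper \cite{nash54,kuiper,nash56} on $C^s$ isometric embeddings of $C^k$ Riemannian $n$-manifolds. The Riemannian version of our problem has the following answer, see M\"uller \cite{muller09} and, for the regularity, \cite[Sec.\ 1.1]{minguzzi23}.

\begin{theorem}\label{riem}
A complete Riemannian $n$-manifold with $C^k$ metric $h$ carries a smooth proper function $r\ge0$ with $\dd r^2\le h$, and it has a proper $C^s$ isometric embedding in $E^{N(n,k)+1}$.
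\end{theorem}

In Lorentzian signature, M\"uller and S\'anchez \cite{ms} showed that an isometric embedding in some $\LL^{N+1}$, not necessarily proper, exists precisely when there is a steep function. Proper embeddings were characterized by Minguzzi \cite{minguzzi23}.

\begin{theorem}[Minguzzi]\label{ming}
For a spacetime with $C^k$ metric the following are equivalent:
\begin{itemize}
\item[(a)] it has a proper $C^s$ isometric embedding in some $\LL^{N+1}$;
\item[(b)] $g+2\dd t^2$ is a complete Riemannian metric for some smooth $t\colon M\to\R$.
\end{itemize}
One can then take $N=N(n,k)+1$.
\end{theorem}

Minguzzi calls these spacetimes {\em proper}. He gives a second criterion, in terms of a pair of temporal functions, and proves that the spacetimes conformal to proper ones are the globally hyperbolic ones.

Both criteria call for functions controlled over the whole of $M$. So does an earlier criterion stated by M\"uller \cite[Thm.\ 1]{muller13}, namely the existence of a steep Cauchy temporal function with all level sets complete. It is explained in \cite{minguzzi23} that M\"uller's proof of sufficiency is incorrect, and the amendment reported there needs further hypotheses. The related completeness results for null distances and normalized Wick-rotated metrics \cite{bgh,bfs} characterize global hyperbolicity, so they do not single out the proper spacetimes. As far as we know, the criteria of \cite{minguzzi23} are the best available.

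We prove that one complete spacelike Cauchy hypersurface is enough (Thm.\ \ref{main}). No bound is imposed on its extrinsic curvature, or on the geometry of $M$ near it or far from it. This contains M\"uller's statement in its original form. We then show that, in the $C^1$ category, passing from a Cauchy hypersurface to the spacetime costs only the time dimension (Thm.\ \ref{dim}).

\subsection{Comparison with a warped product}

Global hyperbolicity means that $M$ is causal and that $J^+(K)\cap J^-(K')$ is compact for all compact $K,K'$. We use the following results, which hold for continuous metrics.

\begin{theorem}\label{known}
{\rm (i)} A spacetime with a spacelike Cauchy hypersurface is globally hyperbolic. A globally hyperbolic spacetime has a smooth spacelike Cauchy hypersurface.

{\rm (ii)} Given a smooth spacelike Cauchy hypersurface $H$ and a smooth Riemannian metric $h$ on $M$, there is a smooth $h$-steep function vanishing on $H$.
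\end{theorem}

For (i) see \cite{bs18,minguzzi19} and \cite[Secs.\ 1--2]{bs20}. Part (ii) is due to Bernard and Suhr \cite[Thm.\ 1]{bs20}.

Fix a smooth complete future timelike vector field $T$. Let $S$ be a spacelike Cauchy hypersurface of class $C^l$, $1\le l\le\infty$, not necessarily complete, and give it a compatible smooth structure. Each orbit of $T$ crosses $S$ once and transversally. The flow therefore gives a $C^l$ diffeomorphism $\R\times S\to M$, whose inverse we call $(z,\pi)$. In particular $S$ is closed and connected, and any two spacelike Cauchy hypersurfaces are diffeomorphic. Since $z$ is temporal near $S$, a future-directed inextendible causal curve lies in $\{z<0\}$ before meeting $S$ and in $\{z>0\}$ afterwards. Functions on $S$, and the metric $\gamma$, are pulled back to $M$ by $\pi$ without change of notation.

The metric $\gamma$ tells us about $g$ only in a collar of $S$, which may thin out arbitrarily fast at infinity. We shall build a time function $t$ such that each slab $\{|t|\le c\}$ lies in that collar, apart from a compact set. Two lemmas provide the pieces.

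\begin{lemma}\label{barrier}
There are smooth spacelike Cauchy hypersurfaces $S_\pm\subset\{\pm z>0\}$, and smooth strictly steep Cauchy functions $\tau_\pm$ on $M$, such that the restriction of $\pm\tau_\pm$ to $\{\pm z\ge0\}$ is proper and at least $3$.
\end{lemma}

\begin{proof}
The connected open set $M_-=\{z<0\}$ contains the causal past of each of its points, so it is globally hyperbolic. Let $S_-$ be a smooth spacelike Cauchy hypersurface of $M_-$. An inextendible causal curve of $M$ meets $M_-$ in a single inextendible causal curve of $M_-$. Hence $S_-$ is a spacelike Cauchy hypersurface of $M$, and in particular it is closed in $M$.

The closed sets $S_-$ and $\{z\ge0\}$ are disjoint. So there is a smooth function $w$ that vanishes on the first and agrees on the second with a proper function $M\to[3,\infty)$. Choose a smooth complete Riemannian metric $h$ with $g+h>0$ and $h\ge\dd w^2$. Let $\tau_+$ be a smooth $h$-steep function vanishing on $S_-$. It is strictly steep and Cauchy. The function $\tau_+-w$ vanishes on $S_-$ and is non-decreasing along the orbits of $T$. Thus $\tau_+\ge w$ on $\{z\ge0\}$, as required. Reversing the time orientation gives $S_+$ and $\tau_-$.
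\end{proof}

The next lemma uses the coordinate $z/f$, with $f$ small in $C^1$. We borrow this device from Bernard and Suhr \cite[Sec.\ 3]{bs20}, who use it to estimate causal vectors. Here we need an estimate in all directions.

\begin{lemma}\label{collar}
Let $m\colon S\to[1,\infty)$ and $\epsilon\colon S\to(0,\frac12]$ be continuous, and let $U$ be a neighborhood of $S$. There is a smooth $f\colon S\to(0,\infty)$ such that, with $\sigma=z/f$, the set $W=\{|\sigma|\le m\}$ lies in $U$, and for both signs
\begin{equation}\label{col}
\pm(g-\gamma)<\epsilon\gamma+\dd\sigma^2\qquad\text{on }W.
\end{equation}
Moreover, $\sigma$ is strictly steep on $W$.
\end{lemma}

\begin{proof}
At a point of $S$ the two forms $\frac\epsilon2\gamma\mp(g-\gamma)$ are positive definite on $\ker\dd z$. They become positive definite on the whole tangent space once a large multiple of $\dd z^2$ is added. A partition of unity gives a continuous $A\colon S\to(0,\infty)$ such that
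\begin{equation}\label{col0}
\pm(g-\gamma)<\tfrac\epsilon2\gamma+A\,\dd z^2
\end{equation}
at the points of $S$. By continuity (\ref{col0}) holds on a set $\{|z|\le e\}\subset U$, where $e\colon S\to(0,\infty)$ is continuous.

For every continuous $\zeta>0$ on $S$ there is a smooth $f>0$ with
\begin{equation}\label{small}
f+|\dd f|_\gamma\le\zeta .
\end{equation}
Indeed, take a locally finite partition of unity $\{\chi_i\}_{i\ge1}$ with compact supports, constants $c_i>0$ with $c_i(\chi_i+|\dd\chi_i|_\gamma)\le2^{-i}\zeta$, and $f=\sum_i c_i\chi_i$. We can therefore arrange that
\[
mf\le e,\qquad 2Af^2\le1,\qquad 4Am^2|\dd f|_\gamma^2\le\epsilon .
\]
Then $W\subset\{|z|\le e\}$. From $\dd z=f\,\dd\sigma+\sigma\,\dd f$ we get, on $W$,
\[
A\,\dd z^2\le2Af^2\dd\sigma^2+2Am^2\dd f^2\le\dd\sigma^2+\tfrac\epsilon2\gamma .
\]
With (\ref{col0}) this proves (\ref{col}). Finally, $g+\dd\sigma^2>(1-\epsilon)\gamma\ge0$ on $W$, and $\dd\sigma(T)=1/f>0$.
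\end{proof}

\begin{theorem}\label{warp}
Let $S$ be a $C^l$ spacelike Cauchy hypersurface and let $\epsilon\colon S\to(0,\frac12]$ be continuous. There is a $C^l$ strictly steep Cauchy function $t$, with $t^{-1}(0)=S$, such that $(t,\pi)\colon M\to\R\times S$ is a $C^l$ diffeomorphism and:
\begin{itemize}
\item[(i)] for each $c>0$ there is a compact set $K_c$ with
\[
\pm(g-\gamma)<\epsilon\gamma+\dd t^2\qquad\text{on }\{|t|\le c\}\setminus K_c;
\]
\item[(ii)] for some smooth $a\colon\R\to(0,\infty)$,
\begin{equation}\label{dom}
g>-\dd t^2+a(t)^2\gamma\qquad\text{on }M.
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
Take $S_\pm$ and $\tau_\pm$ from Lemma \ref{barrier}. Let $U$ be the part of $\{|z|<1\}$ lying strictly between $S_-$ and $S_+$, and put
\[
m(x)=2+\max\{|\tau_+(p)|+|\tau_-(p)|\colon\ \pi(p)=x,\ |z(p)|\le1\}.
\]
This function is continuous. Lemma \ref{collar} gives $\sigma$ and $W\subset U$, and $|\tau_\pm|\le m-2$ on $W$.

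Let $\chi\colon\R\to\R$ be smooth and convex, with $\chi(y)=|y|$ for $|y|\ge1$. Define the smoothed minimum
\[
\smin(\alpha,\beta)=\tfrac12\big(\alpha+\beta-\chi(\alpha-\beta)\big).
\]
It differs from $\min(\alpha,\beta)$ by at most $\frac12$, and equals it when $|\alpha-\beta|\ge1$. Its two partial derivatives are non-negative and add up to one. Set
\[
t=\begin{cases}
\tau_+&\text{where }\sigma\ge m,\\
\smin(\sigma,\tau_+)&\text{where }0\le\sigma\le m,\\
-\smin(-\sigma,-\tau_-)&\text{where }-m\le\sigma\le0,\\
\tau_-&\text{where }\sigma\le-m.
\end{cases}
\]
At a point with $\sigma=m$ we have $\sigma\ge\tau_++2$, so $t=\tau_+$ near it. Likewise $t=\tau_-$ near $\{\sigma=-m\}$. Since $\pm\tau_\pm\ge3$ on $S$, we have $t=\sigma$ near $S$. Thus $t$ is well defined and $C^l$.

At each point $\dd t$ is a convex combination of strictly steep covectors, so $t$ is strictly steep. It increases along the orbits of $T$, hence it has the sign of $z$. After crossing $S_+$, a future-directed inextendible causal curve stays in the region where $t=\tau_+$, so $t\to+\infty$ along it. The same argument applies toward the past, and $t$ is Cauchy. Since $\dd t(T)>0$ and $t$ maps each orbit onto $\R$, the map $(t,\pi)$ is a $C^l$ diffeomorphism.

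Proof of (i). By Lemma \ref{barrier} the set
\[
K_c=\{z\ge0,\ \tau_+\le c+2\}\cup\{z\le0,\ \tau_-\ge-c-2\}
\]
is compact. Let $p\notin K_c$ with $0\le t(p)\le c$. Then $\tau_+(p)>c+2$, so $t(p)\ne\tau_+(p)$ and hence $0\le\sigma<m$ at $p$. Furthermore $\min(\sigma,\tau_+)\le c+\frac12$ at $p$, which forces $\sigma(p)<\tau_+(p)-1$. So $t=\sigma$ near $p$, and (\ref{col}) applies. The case $-c\le t(p)\le0$ is symmetric.

Proof of (ii). By (i), $g+\dd t^2>\frac12\gamma$ on $\{|t|\le c\}\setminus K_c$. On the compact set $K_c$ the form $g+\dd t^2$ is positive definite. So there is $b_c>0$ with $g+\dd t^2>b_c\gamma$ on all of $\{|t|\le c\}$. Choose a smooth $a>0$ with $a(y)^2\le b_j$ whenever $j-1\le|y|\le j$, for $j=1,2,\dots$
\end{proof}

\begin{remark}
By (i), $\pi$ maps every level set of $t$ onto $S$ by a bi-Lipschitz diffeomorphism. If $\epsilon$ tends to zero at infinity, these maps are asymptotically isometric.
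\end{remark}

\subsection{Characterization of proper spacetimes}

We can now prove the main result.

\begin{theorem}\label{main}
For an $n$-dimensional spacetime with $C^k$ metric the following are equivalent:
\begin{itemize}
\item[(a)] it has a proper $C^s$ isometric embedding $\phi$ in some $\LL^{N+1}$;
\item[(b)] it has a complete spacelike Cauchy hypersurface;
\item[(c)] it has a smooth steep Cauchy temporal function whose level sets are all complete;
\item[(d)] under some $C^1$ diffeomorphism $M\cong\R\times S$ we have $g>-\dd t^2+a(t)^2\gamma$, where $(S,\gamma)$ is a complete Riemannian manifold and $a\colon\R\to(0,\infty)$ is smooth.
\end{itemize}
One can then take $N=N(n,k)+1$. Moreover, if $S$ is any complete spacelike Cauchy hypersurface of class $C^{k+1}$, then $\phi$ can be chosen with $S=\phi^{-1}(\{X^0=0\})$.
\end{theorem}

The necessity of (b) and (c) is known \cite{muller13,minguzzi23}. We repeat the short arguments.

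\begin{proof}
$(a)\Rightarrow(b)$. The differential of $X^0\circ\phi$ vanishes on no causal vector, so the zero set $S$ of this function is a spacelike $C^1$ hypersurface. As $\phi(M)$ is closed, $\phi$ sends inextendible causal curves to inextendible causal curves of $\LL^{N+1}$, and these cross $\{X^0=0\}$ exactly once. So $S$ is Cauchy. It is complete because $\phi$ embeds it properly and isometrically in $E^N$.

$(b)\Rightarrow(d)$. This is Theorem \ref{warp}(ii).

$(d)\Rightarrow(a)$. We have
\[
G:=g+2\dd t^2>\dd t^2+a(t)^2\gamma .
\]
A curve of $G$-length at most $R$ starting at $(0,x)$ stays in $\{|t|\le R\}$, and its projection to $S$ has length at most $R/\min_{[-R,R]}a$. So the $G$-balls are relatively compact, and $G$ is complete.

Smooth functions are dense in the strong $C^1$ topology \cite[Ch.\ 2, Thm.\ 2.6]{hirsch76}. Hence there is a smooth $\tau$, close to $\sqrt2\,t$, such that $G':=g+\dd\tau^2\ge\frac12G$. Then $G'$ is a complete $C^k$ metric. We conclude as in \cite{ms,minguzzi23}. Let $\Phi$ be a proper isometric embedding of $(M,G')$ given by Theorem \ref{riem}. Then $\phi=(\tau,\Phi)$ is a proper $C^s$ embedding in $\LL^{N(n,k)+2}$, and $\phi^*\eta=-\dd\tau^2+G'=g$.

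If $S$ is a given complete spacelike Cauchy hypersurface of class $C^{k+1}$, the function $t$ of Theorem \ref{warp} is $C^{k+1}$. We can then use $\tau=\sqrt2\,t$ without smoothing, which proves the last statement.

$(d)\Rightarrow(c)$. Take the smooth $\tau$ above. For causal $v$ we have $\dd\tau(v)^2\ge G'(v,v)>0$. After a possible change of sign, $\tau$ is strictly steep and $G'$-steep, hence Cauchy. Its level sets are closed, and $g$ and $G'$ induce the same metric on them, so they are complete.

$(c)\Rightarrow(b)$. Take any level set.
\end{proof}

\begin{remark}
The implication $(c)\Rightarrow(a)$ is the assertion of \cite[Thm.\ 1]{muller13}, with the ambient dimension claimed there. An example in \cite{minguzzi23} shows that $g+2\dd t^2$ can be incomplete for a function $t$ as in (c). Our proof avoids this obstacle by keeping one level set of the given function and replacing all the others.
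\end{remark}

\subsection{The least ambient dimension}

In the construction just used, the spatial part $\Phi$ of the map is already an embedding of $M$. This wastes dimensions. For instance, it cannot give a hypersurface unless $G'$ is flat. Inequality (\ref{dom}) lets us start from an embedding of $S$ alone.

\begin{lemma}\label{short}
Let $S$ be a spacelike Cauchy hypersurface, and let $\varphi\colon S\to E^N$ be a proper $C^1$ embedding with $\varphi^*\delta\le\gamma$. Then there is a proper $C^1$ embedding $u\colon M\to\LL^{N+1}$ with $u^*\eta<g$.
\end{lemma}

\begin{proof}
The map $L(w)=\frac{\operatorname{arsinh}|w|}{|w|}\,w$ is a smooth diffeomorphism of $\R^N$. Its differential is symmetric, with eigenvalue $(1+|w|^2)^{-1/2}$ along $w$ and $|w|^{-1}\operatorname{arsinh}|w|$ on $w^\perp$. Hence $\Vert DL(w)\Vert\le1$ and $|DL(w)w|\le1$.

Take $t$ and $a$ from Theorem \ref{warp}. Let $\Theta$ be a primitive of $\sqrt{1+2(a'/a)^2}$, and set
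\[
u=\big(\Theta(t),L(w)\big),\qquad w=\tfrac12a(t)\,\varphi\circ\pi .
\]
This map is the diffeomorphism $(t,\pi)$, followed by the proper embedding $\mathrm{id}\times\varphi$, followed by a diffeomorphism of $\R^{N+1}$. So it is a proper embedding. From $\dd w=\frac{a'}{a}w\,\dd t+\frac a2\,\dd(\varphi\circ\pi)$ we obtain
\[
(L\circ w)^*\delta\le2(a'/a)^2\dd t^2+\tfrac12a^2\gamma .
\]
Therefore $u^*\eta\le-\dd t^2+a^2\gamma<g$.
\end{proof}

We now make $u$ isometric by the method of Nash and Kuiper \cite{nash54,kuiper}. Its extension to indefinite metrics goes back to Gromov \cite[Sec.\ 2.4.9]{gromov}, and Boukholkhal \cite{bou} treated spacelike embeddings with a timelike normal. The use of the implicit function theorem to build the corrugation follows \cite{cds}. We claim no novelty for the scheme. We give a full proof because we need it for proper timelike embeddings of non-compact manifolds, down to codimension one.

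\begin{proposition}\label{nk}
Let $N\ge n$. If there is a proper $C^1$ embedding $u_0\colon M\to\LL^{N+1}$ with $u_0^*\eta<g$, then there is a proper $C^1$ isometric embedding of $(M,g)$ in $\LL^{N+1}$.
\end{proposition}

\begin{proof}
The hypotheses on $u_0$ are open in the strong $C^1$ topology \cite[Ch.\ 2, Sec.\ 1]{hirsch76}, so we may take $u_0$ smooth. The form $u_0^*\eta$ is Lorentzian, because the tangent spaces of the image contain timelike vectors. Fix a continuous Lorentzian metric $g_-<u_0^*\eta$. Call {\em admissible} a smooth proper embedding $u$ with $g_-<u^*\eta<g$. Norms and operator norms $|\cdot|$ are taken pointwise, with respect to a fixed smooth Riemannian metric $h$ on $M$ and the Euclidean metric of $\R^{N+1}$.

{\em Uniform bounds.} A form $q$ with $g_-\le q\le g$ is negative on a line and positive on a hyperplane, so it is Lorentzian. Over a compact subset of $M$ these forms make up a compact set. So there is a continuous function $B\ge1$ with $|q^{-1}|\le B$ for all of them. We also require $B\ge|e|$, where $e=T/\sqrt{-g(T,T)}$.

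Let $u$ be admissible. Its normal spaces are spacelike, of dimension $N+1-n\ge1$. Let $\nu=(\nu^0,\vec\nu)$ be a unit normal and let $V=(V^0,\vec V)=\dd u(e)$. Orthogonality gives $(\nu^0V^0)^2\le(1+(\nu^0)^2)|\vec V|^2$. Since $(V^0)^2\ge1+|\vec V|^2$, it follows that $(\nu^0)^2\le|\vec V|^2$. Hence $|\nu|^2\le1+2|\vec V|^2\le|V|^2$, and so
\begin{equation}\label{normal}
|\nu|\le B|\dd u| .
\end{equation}

{\em The corrugation.} For $\mu$ near $0$, $b$ near $\sqrt2$ and $\theta\in\R$, put
\[
y=b\sin\theta,\qquad x=\frac{1-y^2}{1+\sqrt{1+\mu(1-y^2)}} .
\]
These satisfy
\begin{equation}\label{conic}
2x+\mu x^2+y^2=1 .
\end{equation}
At $\mu=0$ the mean of $x$ over $\theta$ is $\frac12-\frac14b^2$, which has a simple zero at $b=\sqrt2$. The implicit function theorem gives a smooth $b(\mu)$ for which $x$ has mean zero. With this choice, fix $\mu_0\in(0,\frac14]$ such that $x,y$ are smooth and $|x|,|y|\le2$ for $|\mu|\le\mu_0$. The primitives $P(\mu,\theta)=\int_0^\theta x$ and $Q(\mu,\theta)=\int_0^\theta y$ are periodic in $\theta$.

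{\em One step.} Let $u$ be admissible and $q=u^*\eta$. Let $\omega=\rho\,\dd\psi$, where $\rho$ and $\psi$ are smooth functions on a coordinate ball and $\rho$ has compact support. Assume that
\begin{equation}\label{hyp}
q+\omega^2<g,\qquad B|\omega|^2\le\mu_0 .
\end{equation}
We claim that for each constant $\epsilon>0$ there is an admissible $u'$, equal to $u$ outside $\supp\rho$, with
\begin{equation}\label{step}
|u'-u|\le\epsilon,\qquad|u'^*\eta-q-\omega^2|\le\epsilon,\qquad|\dd u'-\dd u|\le4B|\omega||\dd u|+\epsilon .
\end{equation}
Let $\omega^\sharp=q^{-1}(\omega,\cdot)$, $\xi=\dd u(\omega^\sharp)$ and $\mu=\omega(\omega^\sharp)$, so that $|\mu|\le\mu_0$. Choose a smooth unit normal $\nu$ over the ball and set
\[
u^\lambda=u+\frac\rho\lambda\big[P(\mu,\lambda\psi)\,\xi+Q(\mu,\lambda\psi)\,\nu\big].
\]
As $\lambda\to\infty$ we have, uniformly, $u^\lambda=u+O(\lambda^{-1})$ and
\begin{equation}\label{diff}
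\dd u^\lambda=\dd u+(x\xi+y\nu)\otimes\omega+O(\lambda^{-1}),
\end{equation}
where $x,y$ are evaluated at $(\mu,\lambda\psi)$. Since $\eta(\xi,\dd u(\cdot))=\omega$ and $\eta(\xi,\xi)=\mu$, Eq.\ (\ref{conic}) gives $(u^\lambda)^*\eta=q+\omega^2+O(\lambda^{-1})$. Also $|\xi|\le B|\dd u|$, because $|\omega|\le1$. Together with (\ref{normal}) this proves (\ref{step}) for $u'=u^\lambda$ and large $\lambda$. It also shows that $g_-<(u^\lambda)^*\eta<g$, so $u^\lambda$ is an immersion. It is proper because it equals $u$ outside a compact set.

It remains to check injectivity. Suppose that $u^{\lambda_i}(p_i)=u^{\lambda_i}(p_i')$ with $p_i\ne p_i'$ and $\lambda_i\to\infty$. One of the two points, say $p_i$, lies in $\supp\rho$, so we may assume that $p_i\to p$. Then $u(p_i')\to u(p)$, hence $p_i'\to p$. In a chart, average (\ref{diff}) over the segment from $p_i$ to $p_i'$, evaluate on the unit direction of the segment, and pass to a subsequence. We find $v\in T_pM\setminus\{0\}$ and $\bar x,\bar y\in[-2,2]$ with
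\[
\dd u(v)+(\bar x\xi+\bar y\nu)\,\omega(v)=0 .
\]
The tangential part reads $v+\bar x\,\omega(v)\,\omega^\sharp=0$. Applying $\omega$ gives $(1+\bar x\mu)\,\omega(v)=0$. As $|\bar x\mu|\le\frac12$, we get $\omega(v)=0$ and then $v=0$, a contradiction. The claim is proved.

{\em One stage.} Let $u$ be admissible, $q=u^*\eta$, and let $\epsilon\colon M\to(0,1]$ be continuous. We claim that there is an admissible $u'$ with
\begin{equation}\label{stage}
|u'-u|\le\epsilon,\qquad|g-u'^*\eta|\le\epsilon .
\end{equation}
We also claim that, if $B^2|g-q|\le\kappa^2$ for a constant $0<\kappa\le\sqrt{\mu_0}$, we can achieve in addition
\begin{equation}\label{stage2}
|\dd u'-\dd u|\le C\kappa|\dd u|,
\end{equation}
with $C$ depending only on $n$.

Choose a smooth form $D$ with $0<D<g-q$ and $|g-q-D|\le\epsilon/2$. Choose a continuous function $0<\epsilon'\le\epsilon/2$ with $q+D+\epsilon'h<g$. Following Nash, write $D=\sum_{i\ge1}\omega_i^2$, where the $\omega_i=\rho_i\,\dd\psi_i$ have the form used above, their supports are locally finite, and each point lies in at most $\ell=n(n+1)^2/2$ of them.

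To obtain this decomposition, choose at a point $p$ linear functions $\psi_j$ of a chart such that the $\dd\psi_j^2$ form a basis of the symmetric forms and add up to $D(p)$. Near $p$ we then have $D=\sum_jc_j^2\dd\psi_j^2$ with smooth $c_j>0$. Refine the resulting cover to a locally finite cover of multiplicity at most $n+1$ by relatively compact open sets. Then multiply by subordinate smooth functions whose squares add up to one.

Replacing each $\omega_i$ by $n_i$ copies of $\omega_i/\sqrt{n_i}$, with $n_i$ large, we can assume $B|\omega_i|^2\le\mu_0$. The supports remain locally finite. Under the hypothesis of (\ref{stage2}) we make no replacement, since then $B|\omega_i|\le\kappa$ and the inequality already holds.

Perform the steps for $\omega_1,\omega_2,\dots$ in turn, with errors $\epsilon_i\le2^{-i}\min_{\supp\rho_i}\epsilon'$. After $i-1$ steps the induced metric is within $\epsilon'$ of $q+\sum_{j<i}\omega_j^2$, so (\ref{hyp}) holds at the next step. The sequence of maps is eventually constant on each compact set. Its limit $u'$ is thus a smooth injective immersion with $g_-<u'^*\eta<g$, and it satisfies (\ref{stage}). It is proper since $|u'-u|\le1$, so it is admissible.

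For (\ref{stage2}), take $\epsilon_i$ also smaller than $\kappa$ times the minimum over $\supp\rho_i$ of the norm of the current differential. By (\ref{step}), each step changes the differential by at most $5\kappa$ times its norm. At most $\ell$ steps affect a given point. Hence $|\dd u'-\dd u|\le((1+5\kappa)^\ell-1)|\dd u|\le C\kappa|\dd u|$.

{\em Iteration.} Cover the complement of the diagonal of $M\times M$ by non-empty compact subsets $Z_1,Z_2,\dots$ Given $u_0,\dots,u_j$, let $m_i>0$ be the minimum of $|u_i(p)-u_i(p')|$ over $(p,p')\in Z_i$, for $1\le i\le j$. Obtain $u_{j+1}$ from $u_j$ by a stage with
\[
\epsilon=\min\big(4^{-j-1}\mu_0B^{-2},\ 2^{-j-2}\min(1,m_1,\dots,m_j)\big).
\]
For $j\ge1$ we can impose (\ref{stage2}) with $\kappa=2^{-j}\sqrt{\mu_0}$, so that $|\dd u_{j+1}-\dd u_j|\le C2^{-j}|\dd u_j|$. Thus $|\dd u_j|\le\exp(C)|\dd u_1|$, and the $u_j$ converge in $C^1$ on compact sets to a map $\phi$ with $\phi^*\eta=g$. This map is an immersion, and it is proper because $|\phi-u_0|\le1$. For $j\ge1$ we have $|\phi-u_j|\le m_j/4$, so $\phi(p)\ne\phi(p')$ for $(p,p')\in Z_j$. Hence $\phi$ is a proper embedding.
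\end{proof}

\begin{theorem}\label{dim}
Let $(M,g)$ be an $n$-dimensional spacetime with continuous metric, and let $N\ge n$. The following are equivalent:
\begin{itemize}
\item[(a)] $(M,g)$ has a proper $C^1$ isometric embedding in $\LL^{N+1}$;
\item[(b)] some spacelike Cauchy hypersurface has a proper $C^1$ isometric embedding in $E^N$;
\item[(c)] some spacelike Cauchy hypersurface has a proper $C^1$ embedding $\varphi$ in $E^N$ with $\varphi^*\delta\le\gamma$.
\end{itemize}
They hold if there is a complete spacelike Cauchy hypersurface $S$ which, as a smooth manifold,
\begin{itemize}
\item[(i)] is compact and embeds in $\R^N$, or
\item[(ii)] embeds, not necessarily properly, in $\R^{N-1}$.
\end{itemize}
In particular, every spacetime with a complete spacelike Cauchy hypersurface has a proper $C^1$ isometric embedding in $\LL^{2n-1}$. This bound cannot be lowered when $n-1$ is a power of two.
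\end{theorem}

The remaining value $N=n-1$ is trivial, for then a proper embedding is onto.

\begin{proof}
We saw $(a)\Rightarrow(b)$, for every $N$, in the proof of Theorem \ref{main}. The implication $(b)\Rightarrow(c)$ is obvious. Lemma \ref{short} and Proposition \ref{nk} give $(c)\Rightarrow(a)$.

In case (i) we obtain (c) by scaling down an embedding. In case (ii), let $F\colon S\to\R^{N-1}$ be an embedding. Let $r\colon S\to[0,\infty)$ be smooth and proper with $\dd r^2\le\gamma/2$ (Thm.\ \ref{riem}). Both $F$ and $\dd F$ are bounded on each compact set $\{r\le j\}$. So (\ref{small}), applied on $\R$, gives a smooth $\beta\colon\R\to(0,\infty)$ with $\beta$ and $|\beta'|$ so small that $(\beta(r)F)^*\delta\le\gamma/2$. The map $\varphi=(r,\beta(r)F)$ is the proper embedding $(r,F)$ followed by a diffeomorphism of $\R^N$, and it satisfies (c).

Put $d=n-1$. A compact $d$-manifold embeds in $\R^{2d}$ \cite{whitney}, and a connected non-compact one embeds in $\R^{2d-1}$ \cite{hirsch61}. So (i) or (ii) applies with $N=2n-2$. If $d$ is a power of two, $\R P^d$ does not embed in $\R^{2d-1}$ \cite[Sec.\ 11]{milnor}. By $(a)\Rightarrow(b)$, the product spacetime $\R\times\R P^d$ then has no proper $C^1$ isometric embedding in $\LL^{2n-2}$.
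\end{proof}

\section{Conformal embeddings}

A $C^1$ embedding $\phi$ is {\em conformal} if $\phi^*\eta=\Omega^2g$ for a positive function $\Omega$. By \cite{minguzzi23}, global hyperbolicity is equivalent to the existence of a proper conformal embedding in some $\LL^{N+1}$. We can now say which $N$ occur in the $C^1$ category, and we can localize the conformal factor.

\begin{theorem}\label{conf}
Let $(M,g)$ be an $n$-dimensional spacetime with continuous metric, and let $N\ge n$. It has a proper $C^1$ conformal embedding in $\LL^{N+1}$ iff it is globally hyperbolic and its spacelike Cauchy hypersurfaces, as smooth manifolds, embed properly in $\R^N$.

The factor $\Omega$ can be taken smooth, and equal to one outside any given neighborhood of any given spacelike Cauchy hypersurface. If $g$ is $C^k$, the same $\Omega$ is realized by a proper $C^s$ conformal embedding in $\LL^{N(n,k)+2}$.
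\end{theorem}

\begin{proof}
$\Rightarrow$. The metrics $g$ and $\Omega^2g$ have the same spacelike Cauchy hypersurfaces. By Theorem \ref{dim} there is one with a proper $C^1$ embedding in $\R^N$, which can be smoothed. The others are diffeomorphic to it.

$\Leftarrow$. Let $S$ be the given hypersurface and let $\varphi\colon S\to\R^N$ be a proper embedding. As $S$ is closed, a partition of unity gives a smooth $\Omega\ge1$, equal to one outside the given neighborhood, with $\Omega^2\gamma\ge\varphi^*\delta$ on $S$. Apply Theorem \ref{dim} to $\Omega^2g$. Since $\varphi$ is proper, $\Omega^2\gamma$ is complete, and the last statement follows from Theorem \ref{main}.
\end{proof}

\section{Some consequences of the characterization}

In this section metrics are smooth. The first consequence is immediate from Theorems \ref{main} and \ref{dim}, together with the fact that compact $3$-manifolds embed in $\R^5$ \cite{wall}. It uses neither field equations nor energy conditions.

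\begin{corollary}
Every globally hyperbolic development of initial data on a complete connected Riemannian manifold $S$ is proper, and it has a smooth proper isometric embedding in which $S$ is the slice $X^0=0$. If $n=4$, it has a proper $C^1$ isometric embedding in $\LL^7$. It has one in $\LL^6$ if $S$ is compact, and one in $\LL^5$ if $S$ is diffeomorphic to $S^3$, to $T^3$ or to an open subset of $\R^3$.
\end{corollary}

\begin{remark}
The Kruskal spacetime has a complete spacelike Cauchy hypersurface diffeomorphic to $\R^3\setminus\{0\}$. So it is isometric to a closed $C^1$ hypersurface of $\LL^5$. This example shows that Theorem \ref{dim} has no smooth analogue. The time-symmetric slice is a smooth closed hypersurface of $E^4$ (Flamm's paraboloid), but the Schwarzschild metric has no smooth isometric embedding in flat $5$-space, even locally \cite{kasner}.
\end{remark}

Properness also passes to Cauchy extensions.

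\begin{proposition}
Let $M'\subset M$ be open and connected, and suppose that $M'$ and $M$ have a common spacelike Cauchy hypersurface $S$. If $M'$ is proper, so is $M$.
\end{proposition}

\begin{proof}
An inextendible causal curve of $M$ meets $M'$ in a non-empty union of inextendible causal curves of $M'$. Each of these meets $S$, so there is only one. Hence a complete spacelike Cauchy hypersurface of $M'$ is also one of $M$, and Theorem \ref{main} applies.
\end{proof}

For static spacetimes the criterion is explicit.

\begin{proposition}
Let $g=-\beta\,\dd t^2+\gamma$ on $\R\times S$, where the function $\beta>0$ and the Riemannian metric $\gamma$ are defined on $S$. This spacetime is proper iff both $\gamma$ and $\gamma/\beta$ are complete.
\end{proposition}

\begin{proof}
The metric is conformal to $-\dd t^2+\gamma/\beta$. So it is globally hyperbolic iff $\gamma/\beta$ is complete, and then the level sets of $t$ are Cauchy \cite[Ch.\ 3]{beem}. If $\gamma$ is complete too, Theorem \ref{main} applies. Conversely, a complete spacelike Cauchy hypersurface is the graph of a function $f$ on $S$. Its metric is $\gamma-\beta\,\dd f^2\le\gamma$, so $\gamma$ is complete.
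\end{proof}

For example, the Schwarzschild exterior is not proper, although its Kruskal extension is.

\section{Conclusions}

A Riemannian manifold is a closed submanifold of a Euclidean space exactly when it is complete. We showed that a spacetime is a closed submanifold of a Minkowski spacetime exactly when one of its spacelike Cauchy hypersurfaces is complete (Thm.\ \ref{main}). The proper spacetimes of \cite{minguzzi23} are thus the globally hyperbolic developments of complete initial data. The reason is that every globally hyperbolic metric dominates a warped product whose fiber is any prescribed spacelike Cauchy hypersurface (Thm.\ \ref{warp}).

For $C^1$ embeddings, we reduced the least ambient dimension to a Riemannian question about Cauchy hypersurfaces (Thm.\ \ref{dim}). The question is purely topological in the spatially compact case and in the conformal problem (Thm.\ \ref{conf}). For smoother embeddings we have not lowered the value $N=N(n,k)+1$ of \cite{minguzzi23}, and we do not know the optimal one.

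\end{document}
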